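\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\I{\mathcal{I}}
\def\vir{\mathrm{vir}}
\def\fop{\mathrm{FOP}}
\def\fix{\mathrm{fix}}
\def\Poly{\mathrm{Poly}}
\def\Th{\mathrm{Th}}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\ q.e.d.\medskip}

\title{Virtual localization for integer-valued invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a torus localization formula for the integer-valued
invariants that Fukaya--Ono, Parker and Bai--Xu attach to each
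isotropy type of a normally complex moduli problem. The local terms
are given by explicit universal polynomials. For such problems, the
virtual localization formula of Chen--Tian is one member of the
resulting family of formulas. As an application, the integer count
of automorphism-free triple covers of a $(-1,-1)$-curve is $-6$.
\end{abstract}

\maketitle

\section{Introduction}

The virtual invariants of a moduli problem are rational numbers in
which solutions of all symmetry types are mixed together. Chen and
Tian \cite[Theorem 6.8]{CT} proved that, for a Fredholm system with a
circle action, these invariants localize to the fixed locus. The
purpose of this paper is to localize each symmetry type separately.
Our main result (Theorem \ref{thm_main}) says that, for a torus $T$
of any rank, the \emph{integer-valued} equivariant count of solutions
with a prescribed isotropy type equals
$$
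\sum_F\int_{[F]^{\vir}}\frac{\alpha\wedge\hat c}{e_T(N_F^{\vir})}.
$$
Here $F$ runs over the fixed components in the space of pairs (a
point, a group of automorphisms of it), and $\hat c$ is a universal
polynomial given by the closed formula \eqref{eq_hat}. We also allow
the counts to be twisted by characteristic classes. One particular
twist reassembles the rational invariant, and for that twist our
formula is the one in \cite{CT}.

Rational virtual localization is by now well developed. The algebraic
version is due to Graber--Pandharipande \cite{GP} and was extended in
\cite{AKLPR}. In the differential geometric setting, see
Cieliebak--Mundet--Salamon \cite{CMS}, Chen--Tian \cite{CT}, Chen--Li
\cite{CL} and, for global Kuranishi charts, Hirschi \cite{H}. Most
recently Yan \cite{Y} proved a version in Morava $K$-theory and
related theories, and computed the corresponding invariants of local
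$\PP^1$. Those invariants are built from Thom classes and duality, or
their algebraic counterparts. The integer invariants have a different
origin. They were proposed by Fukaya--Ono \cite{FO}, studied by
Parker \cite{P} and constructed by Bai--Xu \cite{BX1} (see \cite{AB}
for a lift to bordism). One perturbs the section so that it is
polynomial in the directions normal to the orbifold strata, and then
keeps only a part of the zero set. To our knowledge, no localization
formula for these invariants was known.

The main step is a comparison theorem that needs no torus (Theorem
\ref{thm_comp}). It expresses the integer classes through rational
virtual classes, and it can be inverted. The inverse formula
(Corollary \ref{cor_inv}) decomposes the rational virtual class into
twisted integer classes. Bai and Xu raise the problem of such a
decomposition in \cite[Remark 1.6]{BX1} and defer it to later work.

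Several ideas are borrowed. The comparison has the shape of
Kawasaki's Riemann--Roch formula \cite{Ka}, with subgroups in place of
group elements; a related formula appears in \cite{Y}. The M\"obius
sum defining $\hat c$ is modeled on the idempotents of the Burnside
ring \cite{Gl}. The changes of variables in Lemma \ref{lem_t} are of
the kind used in \cite{P,BX1}, and the surgery in \S\ref{sec_surgery}
is the method of Conner--Floyd \cite{CF}. The transversality theorem
of \cite{BX1} and the Atiyah--Bott formula for orbifolds are quoted,
not reproved.

We assume throughout a global virtual neighborhood with a normal
complex structure. The rational formula of \cite{CT} requires neither,
but this is the setting in which \cite{BX1} defines the integer
invariants. Our formulas determine the numerical invariants exactly.
They give no information on the torsion part of the integer homology
classes.

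\section{Virtual neighborhoods and their sectors}

\subsection{How should an integer count differ from a rational one?}

Let $U$ be a sphere with one cone point of order $p$, and let $E$ be a
holomorphic line bundle of degree $q+j/p$, where $q\ge0$ and $0<j<p$.
A generic holomorphic section looks like $z^j$ at the cone point and
has $q$ other zeros. So the number of zeros without automorphisms is
the rational Euler number plus a correction $-j/p$. The correction
sits at the cone point and depends only on the isotropy
representations on $TU$ and $E$. We will see that in general there is
one correction for each subgroup of each isotropy group, and that it
is a characteristic class.

\subsection{Sectors and normal complex structures}

For a representation $V$ of a finite group $H$ we write
$V=V^H\oplus V_H$, where $V_H$ is the sum of the nontrivial isotypic
components. We write $|U|$ for the coarse space of an orbifold $U$ and
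$\Gamma_x$ for the isotropy group at $x$. Integration in a chart
$(\Omega,\Gamma)$, effective or not, includes the factor $1/|\Gamma|$.

The \emph{orbifold of sectors} $\I U$ consists of the pairs $(x,H)$
with $H\le\Gamma_x$. Its charts are
$(\bigsqcup_{H\le\Gamma}\Omega^H,\Gamma)$. The map $\iota:\I U\to U$
is proper with finite fibers. For a vector bundle $E\to U$, the action
of $H$ splits
$$
\iota^*TU=T\I U\oplus\nu,\qquad \iota^*E=E^{\fix}\oplus\omega
$$
into fixed and moving parts. A \emph{normal complex structure}
\cite{FO,BX1} is a pair of complex structures on the orbifold bundles
$\nu$ and $\omega$, such that for $H\le K\le\Gamma_x$ the inclusions
$\nu_{(x,H)}\subset\nu_{(x,K)}$ and
$\omega_{(x,H)}\subset\omega_{(x,K)}$ are complex linear. Complex
structures on $TU$ and $E$ provide one.

\begin{defn}
A \emph{virtual neighborhood} $D=(U,E,\sigma)$ consists of an oriented
effective orbifold $U$, an oriented vector bundle $E$, a normal complex
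structure, and a continuous section $\sigma$ with compact zero set $M$.
Its virtual dimension is $k=\dim U-\operatorname{rank}E$.
\end{defn}

These objects are also called compact normally complex derived
orbifolds. Since $\nu$ and $\omega$ are complex, $\I U$ and $E^{\fix}$
are oriented, and $\sigma$ induces a section of $E^{\fix}$ with compact
zero set.

Fix a space $Y$ and consider pairs $(D,u)$ with $u:|U|\to Y$
continuous. Two pairs are \emph{equivalent} if they are joined by a
chain of the following moves.
\begin{itemize}
\item Shrinking $U$ to a neighborhood of $M$.
\item Stabilization: given an oriented bundle $R\to U$ that is complex
or has trivial isotropy action, replace $U$ by the total space of $R$,
$E$ by $E\oplus R$, and $\sigma$ by $(x,r)\mapsto(\sigma(x),r)$.
\item Cobordism through a pair with boundary, all of whose data are
products near the boundary.
\end{itemize}
To form a disjoint union of pairs with the same $k$, we first stabilize
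by trivial bundles so that the dimensions agree.

\subsection{Types and universal classes}

A \emph{type} $\tau=(\Gamma,V,W)$ is a finite group with two unitary
representations such that $V^\Gamma=0$ and $W^\Gamma=0$. Its
\emph{order} is $|\Gamma|$. It is \emph{faithful} if $V$ is. Let
$A_\tau\subset\operatorname{Aut}(\Gamma)\times U(V)\times U(W)$ be the
automorphism group of the triple, and let $\TT_\tau$ be a maximal torus.
This torus commutes with $\Gamma$. The ring
$$
\Lambda_\tau=H^*(BA_\tau;\Q)
$$
consists of the polynomials in $H^*(B\TT_\tau;\Q)$ invariant under the
normalizer of $\TT_\tau$. In particular it is a domain. If a torus $\TT$
acts unitarily on $V$ and $W$ and commutes with $\Gamma$, an element
$c_\tau\in\Lambda_\tau$ pulls back to a polynomial
$c(\Gamma,V,W)\in H^*(B\TT;\Q)$.

\begin{defn}
A \emph{universal class} is a family $c=(c_\tau\in\Lambda_\tau)$ which
is compatible with isomorphisms of types and is \emph{stable}:
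$$
c(\Gamma,V\oplus R,W\oplus R)=c(\Gamma,V,W)
$$
for all tori $\TT$ and all unitary representations $V,W,R$ of
$\Gamma\times\TT$ with no nonzero $\Gamma$-fixed vectors.
\end{defn}

\begin{example}
An \emph{isotropy type} $\gamma$ is an isomorphism class of pairs
$(\Gamma,[V]-[W])$, where the difference is taken in the representation
ring. Let $1_\gamma$ be $1$ on the types representing $\gamma$ and $0$
on the others. This is a universal class. For the trivial group we
denote it by $\delta$. The Chern classes $c_i(W-V)$ are also universal.
\end{example}

A point $(x,H)\in\I U$ has the faithful type
$(H,\nu_{(x,H)},\omega_{(x,H)})$, which is locally constant up to
isomorphism. After choosing Hermitian metrics, the isomorphisms from
$\tau$ to these triples form a principal $A_\tau$-bundle, the
\emph{frame bundle}, over the components of type $\tau$. Thus a
universal class defines a class $c\in H^*(|\I U|;\Q)$. We write
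$U_\tau\subset U$ for the set of $x$ such that $(x,\Gamma_x)$ has type
$\tau$. Its coarse space is a manifold, and $x\mapsto(x,\Gamma_x)$
identifies it with an open subset of $\I U$.

Suppose that $\tau$ is faithful. Then $\Gamma$ is a normal subgroup of
$A=A_\tau$. Put $\bar A=A/\Gamma$, so that
$H^*(B\bar A;\Q)=\Lambda_\tau$. For a principal $\bar A$-bundle $P$ over
an oriented manifold $B$, set
$$
V_P=[(P\times V)/A].
$$
This effective orbifold fibers over $B$ with fiber $[V/\Gamma]$. Any
complex representation of $A$ defines a bundle over $V_P$, denoted by
the same letter, and the linear complex structures give a normal complex
structure.

\section{Two integration theories}

\subsection{The rational classes}

The usual virtual class is defined by
$\langle a,[D]^{\vir}\rangle=\int_Ua\wedge\sigma^*\Th(E)$, where $\Th$
denotes the Thom class. The same formula for $(\I U,E^{\fix},\sigma)$
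defines $[\I D]^{\vir}\in H_*(|\I U|;\Q)$. For a universal class $c$ set
$$
\Phi_c(D)=\iota_*\big(c\cap[\I D]^{\vir}\big)\in H_*(|U|;\Q).
$$
Note that $\Phi_\delta(D)=[D]^{\vir}$.

\subsection{The integer classes}

We quote what we need about Fukaya--Ono--Parker (FOP) perturbations.

\begin{theorem}[Bai--Xu]\label{thm_bx}
In the presence of a normal complex structure there is a class of smooth
sections of $E\to U$, called FOP transverse, with the following
properties.
\begin{enumerate}
\item[(F1)] They are $C^0$-dense. On a cobordism, FOP transverse
approximations over the boundary extend to an FOP transverse
approximation. The class is preserved by shrinking and by stabilization.
On a manifold it is the class of transverse sections.
\item[(F2)] Let $s$ be FOP transverse with compact zero set. For each
$\tau=(\Gamma,V,W)$, the restriction $s|_{U_\tau}$ is a transverse section
of $E^{\fix}$. Hence its zero set $Z_\tau$ is an oriented manifold of
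dimension $k_\tau=k-2\dim_\C V+2\dim_\C W$. The frontier
$\overline{Z_\tau}\setminus Z_\tau$ lies in a finite union of submanifolds
of dimension at most $k_\tau-2$.
\item[(F3)] Let $\tau$ be faithful and let $Q$ be the space of
$\Gamma$-equivariant polynomial maps $V\to W$ of degree at most $d$, with
$d$ large. The variety $\{(v,q)\in V\times Q:q(v)=0\}$ has a canonical
Whitney stratification, preserved by $A_\tau$, into connected complex
submanifolds on each of which the stabilizer $\Gamma_v$ is constant. Let
$L$ be a representation of $\bar A$. Consider a smooth section of
$L\oplus W$ over $V_P$ which in local trivializations of $P$ reads
$$
s(b,v)=\big(s_0(b,v),\,p(b)(v)\big),\qquad p(b)\in Q.
$$
If $(b,v)\mapsto(s_0(b,v),v,p(b))$ is transverse to $\{0\}\times\Sigma$ for
every stratum $\Sigma$, then $s$ is FOP transverse.
\end{enumerate}
\end{theorem}

For (F1) and (F2) see \cite[Theorem 1.1, Remark 1.3, Theorem 1.5]{BX1}.
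The frontier estimate holds because the zero set is Thom--Mather
stratified with all strata of the same parity. Statement (F3) is the
definition of FOP transversality (\cite[\S\S3--4]{BX1},
\cite[\S2]{BX2}), applied with the straightening given by a connection on
$P$ and with $p$ as the local lift.

Shrink $U$ and approximate $\sigma$ by an FOP transverse $s$ with compact
zero set. View $Z_\tau$ as a subset of $|\I U|$. Its closure there is
compact, and its frontier maps with finite fibers into the frontier in
$|U|$. So this frontier also has covering dimension at most $k_\tau-2$.
By the exact sequence in Borel--Moore homology, the fundamental class of
the manifold $Z_\tau$, with multiplicity one, extends uniquely to its
closure. Summing over $\tau$ we get
$$
[D]^{\fop}\in H_*(|\I U|;\Z).
$$
The same construction on $U\times[0,1]$ shows that this class does not
depend on $s$. Set
$$
\Psi_c(D)=\iota_*\big(c\cap[D]^{\fop}\big)\in H_*(|U|;\Q).
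$$
Then $\Psi_{1_\gamma}(D)$ is the image of the integral Euler cycle of
\cite{BX1} that counts solutions of isotropy type $\gamma$. In particular,
$\Psi_\delta(D)$ counts solutions without automorphisms.

\begin{lemma}\label{lem_inv}
The classes $u_*\Phi_c(D)$ and $u_*\Psi_c(D)$ in $H_*(Y;\Q)$ are additive
under disjoint union and depend only on the equivalence class of $(D,u)$.
\end{lemma}

\pf Additivity and invariance under shrinking are clear. On a cobordism,
the two constructions give relative classes whose boundaries are the
classes of the ends, and $c$ extends over the cobordism. After
stabilization by $R$, the orbifold of sectors is the total space of
$R^{\fix}\to\I U$, and both $\nu$ and $\omega$ gain the moving part of $R$.
By stability the new class $c$ is the pullback of the old one. For $\Phi_c$
we then apply the Thom isomorphism. For $\Psi_c$ we use the stabilization
of $s$, which has the same zeros.\epf

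\section{Universal polynomials}

\subsection{Classes of universal zero sets}

Let $K$ be a finite group, $\TT$ a torus, and $V,W$ unitary
representations of $K\times\TT$. Fixed vectors are now allowed. The
$K$-equivariant polynomial maps $V\to W$ form a finitely generated
$\C[V]^K$-module $\Poly^K(V,W)$. A \emph{generating space} is a finite
dimensional $\TT$-invariant subspace $Q$ that generates this module. For
$H\le K$ put
$$
Z_H(Q)=\overline{\{(v,q)\in V\times Q:\ K_v=H,\ q(v)=0\}}.
$$
If $K_v=H$, interpolation on the orbit of $v$ and averaging show that
evaluation at $v$ maps $Q$ onto $W^H$. So the set under the bar is a vector
bundle over a Zariski open subset of $V^H$. Hence $Z_H(Q)$ is empty, or is
an irreducible variety of complex codimension $\dim V_H+\dim W^H$. Let
$$
t^K_H(V,W)\in H^*_\TT(V\times Q;\Z)=H^*(B\TT;\Z)
$$
be its equivariant dual class, also known as its multidegree. We write
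$e(\cdot)$ for the equivariant Euler class of a representation.

\begin{lemma}\label{lem_t}
\begin{enumerate}
\item[(a)] $t^K_H(V,W)$ does not depend on $Q$.
\item[(b)] If $K$ acts trivially on $V_0$ and $W_0$, then
$t^K_H(V\oplus V_0,W\oplus W_0)=e(W_0)\,t^K_H(V,W)$.
\item[(c)] For any representation $R$ of $K\times\TT$, we have
$t^K_H(V\oplus R,W\oplus R)=e(R)\,t^K_H(V,W)$.
\end{enumerate}
\end{lemma}

\pf (a) It is enough to compare $Q$ with a larger space $Q\oplus Q'$.
Since $Q$ generates, there is a polynomial map $\lambda:V\times Q'\to Q$
with $\lambda(v,q')(v)=q'(v)$. By averaging we make it $\TT$-equivariant.
The equivariant automorphism $(v,q,q')\mapsto(v,q+\lambda(v,q'),q')$
carries $Z_H(Q\oplus Q')$ onto $Z_H(Q)\times Q'$.

(b) The space $Q\oplus W_0$ is generating, where $W_0$ stands for the
constant maps. The resulting variety is $Z_H(Q)\times V_0\times\{0\}$.

(c) Use the generating space $Q\oplus Q_1\oplus Q_2$. Here $Q_1$ generates
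the module of maps in $\Poly^K(V\oplus R,W)$ that vanish on $V$, and $Q_2$
generates $\Poly^K(V\oplus R,R)$ and contains the projection
$\mathrm{pr}$. The equations are
$$
q(v)+q_1(v,r)=0,\qquad q_2(v,r)=0.
$$
The dual class may be computed by restriction to any $\TT$-fixed point, and
this restriction depends only on the germ of the variety there. We use the
point where $q_2=\mathrm{pr}$ and all other coordinates vanish.

Near this point the second equation cuts out a submanifold $N$ with normal
representation $R$. It is a graph $r=\rho(v,q_2)$, where $\rho$ is
holomorphic and $K\times\TT$-equivariant. Therefore $K_{(v,r)}=K_v$ on $N$.
The germ $q_1(v,\rho(v,q_2))$ is $K$-equivariant in $v$, so each of its
Taylor polynomials lies in the module generated by $Q$ over the local ring
of holomorphic germs. By Krull's intersection theorem, so does the germ
itself. Thus
$$
q_1(v,\rho(v,q_2))=\lambda(v,q_1,q_2)(v)
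$$
for a holomorphic germ $\lambda$ with values in $Q$. Treating a basis of
$Q_1$ one vector at a time and then averaging, we may take $\lambda$ linear
in $q_1$ and $\TT$-equivariant. The change of coordinates
$q\mapsto q+\lambda$ on $N$ identifies our variety with the germ of
$Z_H(Q)\times Q_1\times Q_2$. This gives (c).\epf

\subsection{The transform $c\mapsto\hat c$}

Let $c$ be a universal class. When $e(V)\ne0$, define the rational function
\begin{equation}\label{eq_g}
g_c(K,V,W)=\frac1{e(V)}\sum_{H\le K}|H|\;c(H,V_H,W_H)\;t^K_H(V,W).
\end{equation}

\begin{defn}
Let $\mu$ be the M\"obius function of the lattice of subgroups. For a type
$\tau=(\Gamma,V,W)$, with $\TT=\TT_\tau$, set
\begin{equation}\label{eq_hat}
\hat c_\tau=\hat c(\Gamma,V,W)=\sum_{K\le\Gamma}\mu(K,\Gamma)\,g_c(K,V,W).
\end{equation}
\end{defn}

The formula is natural under isomorphisms of types, so
$e(V)\hat c_\tau\in\Lambda_\tau$. It can be pulled back to any torus for
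which $e(V)\neq0$. We will prove in Theorem \ref{thm_comp} that the
denominator cancels.

\begin{lemma}\label{lem_mob}
Let $(\Gamma,V,W)$ be a type with a commuting torus action such that
$e(V)\neq0$. Then
\begin{equation}\label{eq_mob}
g_c(\Gamma,V,W)=\sum_{H\le\Gamma}\hat c(H,V_H,W_H)\,\frac{e(W^H)}{e(V^H)}.
\end{equation}
If $R^\Gamma=0$ and $e(R)\ne0$, then
$\hat c(\Gamma,V\oplus R,W\oplus R)=\hat c(\Gamma,V,W)$.
\end{lemma}

\pf For $K\le H$, Lemma \ref{lem_t}(b) gives
$$
g_c(K,V,W)=g_c(K,V_H,W_H)\,e(W^H)/e(V^H).
$$
So the term indexed by $H$ in \eqref{eq_mob} is
$\sum_{K\le H}\mu(K,H)g_c(K,V,W)$, and \eqref{eq_mob} is M\"obius
inversion. By Lemma \ref{lem_t}(c) and the stability of $c$, each
$g_c(K,V,W)$ is unchanged when $R$ is added to $V$ and $W$. This gives the
second statement.\epf

\section{Comparison of the two theories}

\subsection{Linear models}

Let $\tau=(\Gamma,V,W)$ be a faithful type of order $n\ge2$. Set
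$$
L=(\operatorname{Sym}^nV)^\Gamma,\qquad
f:V\to L,\qquad f(v)=\prod_{g\in\Gamma}gv.
$$
Then $L$ is a representation of $\bar A$. The map $f$ is $A$-equivariant
and homogeneous, and it vanishes only at $0$. The scalars in $U(V)$ act on
$L$ with weight $n$, so $e(L)\neq0$ in $\Lambda_\tau$.

For a principal $\bar A$-bundle $P$ over a closed oriented manifold $B$,
the \emph{linear model} is the virtual neighborhood
$$
D_P=\big(V_P,\ L\oplus W,\ (f,0)\big).
$$
Let $\pi:|V_P|\to B$ be the projection. Elements of $\Lambda_\tau$ are
viewed as characteristic classes of $P$.

\begin{prop}\label{prop_lin}
For any universal class $c$,
\begin{align}
\pi_*\Phi_c(D_P)&=\frac1n\Big(e(L)\sum_{H\le\Gamma}c(H,V_H,W_H)
\frac{e(W^H)}{e(V^H)}\Big)\cap[B],\label{eq_linphi}\\
\pi_*\Psi_c(D_P)&=\frac1n\Big(e(L)\,g_c(\Gamma,V,W)\Big)\cap[B].
\label{eq_linpsi}
\end{align}
Both expressions in large parentheses belong to $\Lambda_\tau$.
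\end{prop}

\pf Let $\tilde V=\bigsqcup_{H\le\Gamma}V^H$, so that
$\I V_P=[(P\times\tilde V)/A]$. A compactly supported $A$-equivariant class
$\xi$ on $\tilde V$ has an integral $\int\xi\in\Lambda_\tau$. Restricting to
$\TT_\tau$ and using the Thom isomorphism on each $V^H$, we get
\begin{equation}\label{eq_fib}
\int\xi=\sum_{H\le\Gamma}\frac{\xi|_{0\in V^H}}{e(V^H)}.
\end{equation}
The class $\xi$ induces a compactly supported class on $\I V_P$. Since
$[P/A]\to B$ has degree $1/n$, its Poincar\'e dual pushes forward to
$\frac1n(\int\xi)\cap[B]$. Taking $\xi=c\cdot(f,0)^*\Th(L\oplus W^H)$ on
$V^H$ proves \eqref{eq_linphi}.

For \eqref{eq_linpsi}, take $Q$ as in (F3), with $d$ so large that $Q$ is
generating. Let
$$
\mathcal Z_H=\{(v,l,q):\ f(v)+l=0,\ (v,q)\in Z_H(Q)\}
\subset V^H\times L\times Q.
$$
The substitution $l\mapsto l+f(v)$ shows that its
$\TT_\tau$-equivariant dual class in $V^H\times L\times Q$ is
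$e(L)\,t^\Gamma_H(V,W)/e(V_H)$. The union
$\mathcal Z=\bigsqcup_H\mathcal Z_H$ is an $A$-invariant subvariety of
$\tilde V\times L\times Q$. Choose an invariant ball $O\subset L\times Q$
about $0$, so small that $|v|\le1$ on the part of $\mathcal Z$ over $O$.
As $O$ is equivariantly contractible, the dual class of $\mathcal Z$ in
$\tilde V\times O$ is the pullback of a class
$$
\zeta\in H^*_A\big(\tilde V,\{|v|>1\}\big),\qquad
\zeta|_{0\in V^H}=e(L)\,t^\Gamma_H(V,W)/e(V_H).
$$

Let $(l,p)$ be a smooth section of $P\times_{\bar A}O\to B$, and put
$$
s(b,v)=\big(f(v)+l(b),\ p(b)(v)\big).
$$
It is homotopic to $(f,0)$ through sections whose zeros satisfy $|v|\le1$.
The map $(v,l,q)\mapsto(f(v)+l,v,q)$ is a diffeomorphism. So by the
parametric transversality theorem, a generic $(l,p)$ satisfies the
hypothesis of (F3), and then $s$ is FOP transverse.

Consider the preimage of $\mathcal Z_H$ under $(b,v)\mapsto(v,l(b),p(b))$.
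Its part where $\Gamma_v=H$ is the set of zeros of $s$ with isotropy $H$,
and is cut out transversely in the sector of $H$. By the frontier
condition, the rest of $Z_H(Q)$ is a union of strata of smaller complex
dimension. By transversality, the rest of the preimage therefore has
dimension smaller by at least two. It follows that $\zeta$ is Poincar\'e
dual to the closure of this zero set in $\I V_P$, taken with its orbifold
multiplicity $1/|H|$. Thus $[D_P]^{\fop}$ is dual to the class that equals
$|H|\zeta$ on $V^H$. Now apply \eqref{eq_fib} to $\xi=|H|\,c\,\zeta$ and use
$e(V^H)e(V_H)=e(V)$.\epf

\subsection{Removing the largest isotropy groups}\label{sec_surgery}

Let $(D,u)$ be a pair over $Y$ whose isotropy groups all have order at most
$n$, where $n\ge2$. For each type $\tau$ of order $n$, the suborbifold
$U_\tau$ is closed. Perturb $\sigma$ so that it is smooth and each
$\sigma|_{U_\tau}$ is a transverse section of $E^{\fix}$. The zero sets
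$Z_\tau$ are then disjoint closed oriented manifolds, and only finitely many
are nonempty. The frame bundle is a principal $\bar A$-bundle $P$ over the
manifold $Z_\tau$. Together with $u$ and the bundle
$R=E^{\fix}|_{Z_\tau}$, it defines an oriented bordism class
$$
[Z_\tau]\in\Omega_*(Y_\tau),\qquad Y_\tau=Y\times B\bar A\times BSO.
$$
We call these classes the \emph{top data} of $(D,u)$.

\begin{lemma}\label{lem_surg}
If the top data vanish, then $(D,u)$ is equivalent to a pair whose isotropy
groups all have order less than $n$.
\end{lemma}

\pf Fix $\tau$ with $Z=Z_\tau$ nonempty. Let $(Z',u',P',R')$ be a
null-bordism. After stabilizing $D$ by a trivial bundle, we may assume that
$R'$ is a vector bundle restricting to $R$. Let $N'$ be the total space of
$R'$ over $V_{P'}$. It carries the bundle $R'\oplus W$ and the linear normal
complex structure. Let $N$ be its part over $Z$.

\emph{Step 1.} The tubular neighborhood theorem identifies a neighborhood
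of $Z$ in $U$ with a disc bundle in $N$, and $E$ with $R\oplus W$. In local
coordinates $(z,r,v)$, the locus $U_\tau$ is $\{v=0\}$. By the inverse
function theorem we can arrange that $\sigma(z,r,0)=(r,0)$. After rescaling,
all this holds on the discs of radius $3$.

\emph{Step 2.} At a point with $v\in V^H$, the fibers of $\nu$ and $\omega$
for the subgroup $H$ are the constant spaces $V_H$ and $W_H$. Let
$J_H(z,r,v)$ be the given complex structures on them. Choose a family of
functions $\chi_t$ of the radius, with values in $[0,1]$ and equal to $1$
near radius $3$, such that $\chi_0=1$ and $\chi_1=0$ up to radius $2$. Then
$$
J_H(z,\chi_tr,\chi_tv),\qquad u(z,\chi_tr,\chi_tv)
$$
is a family of normal complex structures and maps. Indeed, the formulas are
independent of the trivialization, and the compatibility condition persists
because $\Gamma_v\le\Gamma_{\chi_tv}$. That condition also says that
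$J_H(z,0,0)$ is the restriction of $J_\Gamma(z,0,0)$, which is the linear
structure. So, after a cobordism, the normal complex structure is linear
and $u$ factors through $Z$ on the discs of radius $2$.

\emph{Step 3.} Attach the unit disc bundle of $N'$ to $U\times[0,1]$ along
the unit disc bundle of $N$ in $U\times\{1\}$, and round the corners. The
bundle, the orientations, the normal complex structure and the map to $Y$
all extend. Extend $\sigma$ by $(r,0)$ on the locus $v=0$ of the attached
piece, and then continuously over the rest of it. The attached piece is
compact, so the zero set remains compact.

We obtain a cobordism. In its new end, the points of type $\tau$ are those of
$U_\tau$ outside the removed discs, and those with $v=0$ and $|r|=1$ over
$Z'$. The section vanishes at none of them. Do this for every $\tau$, and
then delete the closed set of points with isotropy of order $n$.\epf

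We next show that linear models supply all top data rationally. Define
$$
\varepsilon:\Omega_*(Y_\tau)\to\Omega_{*-2\dim_\C L}(Y_\tau),\qquad
[B,u,P,R]\mapsto[l^{-1}(0),u,P,R\oplus L],
$$
where $l$ is a transverse section of $L$ over $B$. Perturbing $(f,0)$ to
$(f+l,0)$, we see that $\varepsilon[B,u,P,R]$ is the top datum of
$(D_P,u\circ\pi)$ stabilized by $R$. No other type of order $n$ occurs in
this model.

\begin{lemma}\label{lem_euler}
\begin{enumerate}
\item[(a)] $\varepsilon\otimes\Q$ is surjective.
\item[(b)] Let $Y$ be a point and let $a\in H_j(B\bar A;\Q)$ satisfy
$e(L)\cap a=0$. Then there is $[B,u,P,R]\in\ker\varepsilon$ such that $[B]$
maps to a positive multiple of $a$.
\end{enumerate}
\end{lemma}

\pf By Thom's theorem (see \cite{CF}), recording the stable tangent bundle
gives an isomorphism
$\Omega_*(Y_\tau)\otimes\Q\cong H_*(Y_\tau\times BSO;\Q)$. The manifold
$l^{-1}(0)$ is dual to $e(L)$ and has stable tangent bundle $TB-L$. Hence
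$\varepsilon$ becomes the cap product with $e(L)$, followed by the
isomorphism induced by the self-equivalence that adds $L$ in the first
factor $BSO$ and subtracts it in the second.

Multiplication by $e(L)$ is injective on the domain $\Lambda_\tau$, which is
finite dimensional in each degree. So the cap product with $e(L)$ is
surjective on $H_*(B\bar A;\Q)$, and (a) follows from the K\"unneth formula.
For (b), take a sufficiently divisible multiple of the class corresponding
to $a\otimes[\mathrm{pt}]\otimes[\mathrm{pt}]$.\epf

\subsection{The comparison theorem}

\begin{theorem}\label{thm_comp}
If $c$ is a universal class, so is $\hat c$; in particular each
$\hat c_\tau$ is a polynomial. For every virtual neighborhood $D$,
$$
\iota_*\big(c\cap[D]^{\fop}\big)=\iota_*\big(\hat c\cap[\I D]^{\vir}\big)
\quad\text{in }H_*(|U|;\Q).
$$
\end{theorem}

\pf Let $\hat c^{\,\le n}$ equal $\hat c$ on types of order at most $n$, and
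$0$ on the others. We prove by induction on $n$ that $\hat c^{\,\le n}$ is a
universal class, and that
$$
\Delta_n(D,u):=u_*\Psi_c(D)-u_*\Phi_{\hat c^{\,\le n}}(D)
$$
vanishes whenever all isotropy groups of $U$ have order at most $n$. This is
enough, since $M$ is compact and so the orders are bounded after shrinking.

For $n=1$, we have $\hat c=c$ on the trivial type, and $U$ is a manifold. Both
terms are this constant times the class of a transverse zero set. Now let
$n\ge2$ and assume the statement for $n-1$.

\emph{Step 1: polynomiality.} Let $\tau$ be a faithful type of order $n$. By
Proposition \ref{prop_lin} and \eqref{eq_mob}, the function
$m=e(L)\hat c_\tau$ lies in $\Lambda_\tau$, and
\begin{equation}\label{eq_defect}
\Delta_{n-1}(D_P,\pi)=\tfrac1n\,m\cap[B].
\end{equation}
Let $a\in H_j(B\bar A;\Q)$ satisfy $e(L)\cap a=0$, and take $(B,P,R)$ from
Lemma \ref{lem_euler}(b). The model $D_P$, stabilized by $R$, has vanishing
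top data over a point. By Lemma \ref{lem_surg}, Lemma \ref{lem_inv} and the
induction hypothesis, $\Delta_{n-1}$ vanishes on it. So \eqref{eq_defect}
gives $\langle m,a\rangle=0$.

Thus each homogeneous part of $m$ annihilates the kernel of the cap product
with $e(L)$. By linear duality $m\in e(L)\Lambda_\tau$, which means that
$\hat c_\tau\in\Lambda_\tau$.

If $\tau$ is not faithful, add to $V$ and $W$ a faithful representation $R$
with $R^\Gamma=0$, scaled by an extra circle. Lemma \ref{lem_mob} then shows
that $\hat c_\tau$ is again a polynomial. The same lemma gives stability,
because any torus can be enlarged by a circle acting by scalars on $V$ and
$R$. Hence $\hat c^{\,\le n}$ is a universal class.

\emph{Step 2: the formula.} By Proposition \ref{prop_lin} and
\eqref{eq_mob}, we have $\Delta_n(D_P,\pi)=0$ for every linear model of order
$n$. Let $(D,u)$ have isotropy groups of order at most $n$. By Lemma
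\ref{lem_euler}(a), there are an integer $N>0$ and classes
$[B_\tau,u_\tau,P_\tau,R_\tau]$ such that
$$
N[Z_\tau]+\varepsilon[B_\tau,u_\tau,P_\tau,R_\tau]=0
\quad\text{in }\Omega_{k_\tau}(Y_\tau)
$$
for each of the finitely many $\tau$ with $Z_\tau\neq\emptyset$. Form the
disjoint union of $N$ copies of $(D,u)$ and of the models
$(D_{P_\tau},u_\tau\circ\pi)$ stabilized by $R_\tau$. Its top data vanish. By
Lemma \ref{lem_surg} it is equivalent to a pair with isotropy of order less
than $n$, and on such a pair $\Delta_n=\Delta_{n-1}=0$. The models contribute
nothing to $\Delta_n$, so $N\Delta_n(D,u)=0$.\epf

\begin{corollary}\label{cor_inv}
The map $c\mapsto\hat c$ is a bijection on universal classes. In particular,
there is a unique universal class $c^0$ with $\widehat{c^0}=\delta$, and for
every $D$
$$
[D]^{\vir}=\iota_*\big(c^0\cap[D]^{\fop}\big).
$$
\end{corollary}

\pf Let $\tau=(\Gamma,V,W)$ have order $n$. Then $Z_\Gamma(Q)=\{0\}\times Q$,
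so $t^\Gamma_\Gamma(V,W)=e(V)$. By \eqref{eq_g} and \eqref{eq_hat},
$$
\hat c_\tau=n\,c_\tau+\big(\widehat{c^{\,\le n-1}}\big)_\tau .
$$
Given $\hat c$, this determines $c$ by induction on the order. At each stage
the solution is polynomial and stable, by Theorem \ref{thm_comp} applied to
$c^{\,\le n-1}$. The last formula is $\Psi_{c^0}=\Phi_\delta$.\epf

\section{Fredholm systems and localization}

\subsection{From Fredholm systems to virtual neighborhoods}

Let $T$ be a torus of rank $r$, and let $1\to G\to\hat G\to T\to1$ be an
extension of compact Lie groups. A \emph{$T$-virtual neighborhood} is a
virtual neighborhood of the form $U=[X/G]$, where $X$ is a
$\hat G$-manifold on which $G$ has finite stabilizers, and where $E$,
$\sigma$, the orientations and the normal complex structure are all
$\hat G$-equivariant. The group $\hat G$ acts on the manifold of pairs
$(x,H)$ with $H\le G_x$, so $T$ acts on $\I U$. Universal classes then
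define equivariant classes on $\I U$.

The following standard reduction (cf.\ \cite{CMS,CT}) connects this with
Fredholm systems.

\begin{defn}
A \emph{complex $T$-Fredholm system} is a Hilbert bundle
$\mathcal F\to\mathcal B$ over a separable Hilbert manifold, with a smooth
$\hat G$-action and a smooth equivariant section $S$, such that:
\begin{enumerate}
\item $G$ has finite stabilizers and $S^{-1}(0)$ is compact;
\item $T\mathcal B/\mathfrak g$ and $\mathcal F$ have invariant complex
structures;
\item at each zero $x$, the linearization
$\ell_x:T_x\mathcal B/\mathfrak g\to\mathcal F_x$ is Fredholm and its
antilinear part is compact.
\end{enumerate}
\end{defn}

\begin{prop}
Such a system determines a $T$-virtual neighborhood with zero set
$S^{-1}(0)/G$, up to equivariant equivalence.
\end{prop}

\pf Let $\ell^t_x$ be the linear path from $\ell_x$ to its complex linear
part. For each $(x,t)$, choose a finite dimensional complex
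$\hat G_x$-invariant subspace of $\mathcal F_x$ that maps onto the cokernel of
$\ell^t_x$. It is a $\hat G_x$-quotient of a finite dimensional complex
$\hat G$-representation $O$. Extend the quotient map along the orbit of $x$,
then over $\mathcal B$, and average. This gives an equivariant complex linear
bundle map $s:\mathcal B\times O\to\mathcal F$. By compactness, a finite sum
of these makes $\ell^t_x+s_x$ surjective for all $(x,t)$. Add to $O$ a
faithful representation of $\hat G$ on which $s=0$.

Near $S^{-1}(0)\times\{0\}$, the set $X=\{(x,o):S(x)+s_x(o)=0\}$ is a
manifold, and $U=[X/G]$ is effective. Take $E=O$ and $\sigma(x,o)=o$. The
kernels of $\ell^t_x+s_x$ deform $TU|_M$ equivariantly to a complex bundle.
So $TU$ has an invariant complex structure near $M$, canonical up to
homotopy. Given a second choice $(O',s')$, the family
$(O\oplus O',s+ts')$ is a cobordism from a stabilization of the first choice
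to the sum of the two. The same holds with the roles reversed.\epf

\subsection{Equivariant invariants}

Let $D$ be a $T$-virtual neighborhood. Put $B_m=(\C\PP^m)^r$ and
$$
U_m=\big[\big(X\times(S^{2m+1})^r\big)/\hat G\big].
$$
With the induced data this is a virtual neighborhood $D_m$, and it has a
projection $\pi:|U_m|\to B_m$.

\begin{prop}\label{prop_eq}
For a universal class $c$ and $\alpha\in H^*_T(|U|;\Q)$, there is a unique
$\Psi^T_c(\alpha)\in H^*(BT;\Q)$ such that
\begin{equation}\label{eq_def}
\pi_*\big(\alpha\cap\Psi_c(D_m)\big)=\Psi^T_c(\alpha)\cap[B_m]
\quad\text{for all }m.
\end{equation}
It is given by the equivariant integral
\begin{equation}\label{eq_int}
\Psi^T_c(\alpha)=\int_{\I U}\iota^*\alpha\wedge\hat c\wedge
\sigma^*\Th_T(E^{\fix}).
\end{equation}
If $\alpha$ is integral, then $\Psi^T_{1_\gamma}(\alpha)\in H^*(BT;\Z)$.
\end{prop}

\pf The orbifold $\I U_m$ is the bundle over $B_m$ associated with the
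$T$-orbifold $\I U$. By Theorem \ref{thm_comp}, the left side of
\eqref{eq_def} is $\pi_*(\alpha\cap\Phi_{\hat c}(D_m))$. This is dual to the
fiber integral of the integrand in \eqref{eq_int}, which is the restriction
of the equivariant integral to $B_m$. This proves existence and
\eqref{eq_int}.

In each degree, $H^*(BT;\Z)\to H^*(B_m;\Z)$ is an isomorphism for large $m$.
This gives uniqueness. It also gives integrality, since for $c=1_\gamma$ and
integral $\alpha$ the left side of \eqref{eq_def} is an integral class.\epf

Taking $m=0$, we see that the constant term of $\Psi^T_{1_\gamma}(\alpha)$ is
the integer invariant of \cite{BX1} with insertion $\alpha$.

\subsection{The localization formula}

Let $F$ be a component of the fixed suborbifold $(\I U)^T$, and let $N_F$ be
its normal bundle in $\I U$. The Lie algebra of $T$ splits $E^{\fix}|_F$ into
a fixed part $E'_F$ and a moving part $E''_F$. A generic element of the Lie
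algebra makes $N_F$ and $E''_F$ complex, and so orients $F$ and $E'_F$. Let
$[F]^{\vir}$ be the rational virtual class of $(F,E'_F,\sigma)$, which is zero
for all but finitely many $F$. Put $e_T(N^{\vir}_F)=e_T(N_F)/e_T(E''_F)$.

\begin{theorem}\label{thm_main}
Let $D$ be a $T$-virtual neighborhood, for example that of a complex
$T$-Fredholm system. For every universal class $c$ and every
$\alpha\in H^*_T(|U|;\Q)$,
\begin{equation}\label{eq_main}
\Psi^T_c(\alpha)=\sum_{F\subset(\I U)^T}\int_{[F]^{\vir}}
\frac{\iota^*\alpha\wedge\hat c}{e_T(N^{\vir}_F)},
\end{equation}
where $\hat c$ is the polynomial \eqref{eq_hat}. In particular:
\begin{enumerate}
\item For $c=1_\gamma$ and integral $\alpha$, the sum lies in $H^*(BT;\Z)$ and
is the equivariant count of solutions of isotropy type $\gamma$.
\item For $c=c^0$, the left side is the rational invariant
$\int_U\alpha\wedge\sigma^*\Th_T(E)$, only the components of $U^T$ contribute,
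and \eqref{eq_main} is the rational virtual localization formula of
\cite{CT,H}.
\end{enumerate}
\end{theorem}

\pf We may assume that $\sigma$ is smooth, since a small equivariant
perturbation changes neither side. The integrand in \eqref{eq_int} is then
represented by an equivariantly closed form $\beta$ with compact support. The
Atiyah--Bott--Berline--Vergne formula for oriented orbifolds \cite{Me} states
that
$$
\int_{\I U}\beta=\sum_F\int_F\frac{\beta|_F}{e_T(N_F)}.
$$
(The case of compact support reduces to the compact case by doubling an
invariant compact neighborhood of the support.) Over $F$, the equivariant
section $\sigma$ takes values in $E'_F$. Therefore
$$
\sigma^*\Th_T(E^{\fix})|_F=e_T(E''_F)\wedge\sigma^*\Th(E'_F)
$$
in cohomology with compact support, and \eqref{eq_main} follows. Statement (1)
comes from Proposition \ref{prop_eq}. Statement (2) follows from
\eqref{eq_int} and $\widehat{c^0}=\delta$.\epf

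At an isolated fixed point, the sum over subgroups collapses to a single
term.

\begin{corollary}\label{cor_iso}
Suppose that $U^T$ is finite. For $x\in U^T$, let $(\Gamma_x,V_x,W_x)$ be the
type of $(x,\Gamma_x)$. Then
$$
\Psi^T_c(\alpha)=\sum_{x\in U^T}\frac{\alpha|_x}{|\Gamma_x|}\cdot
\frac{e_T(E_x^{\Gamma_x})}{e_T((T_xU)^{\Gamma_x})}\cdot
g_c(\Gamma_x,V_x,W_x).
$$
\end{corollary}

\pf The identity component of $\hat G_x$ is a finite cover of $T$ and commutes
with $\Gamma_x$, so $g_c$ is defined. The fixed points of $\I U$ over $x$ form
the orbifold $[\{H\le\Gamma_x\}/\Gamma_x]$. They contribute
$$
\frac{\alpha|_x}{|\Gamma_x|}\sum_{H\le\Gamma_x}
\hat c\big(H,(V_x)_H,(W_x)_H\big)\,\frac{e_T(E_x^H)}{e_T((T_xU)^H)}
$$
to \eqref{eq_main}. Now apply \eqref{eq_mob}.\epf

So, to count solutions without automorphisms, one replaces the factor $e(W_x)$
in the classical formula by the multidegree $t^{\Gamma_x}_1(V_x,W_x)$.

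\subsection{Triple covers of a $(-1,-1)$-curve}

Let $U=\overline{\mathcal M}_{0,0}(\PP^1,3)$, an effective complex orbifold of
dimension $4$. Let $E$ be the bundle with fiber
$H^1(C,\phi^*\mathcal O(-1))^{\oplus2}$ at a stable map $\phi:C\to\PP^1$. Then
$D=(U,E,0)$ is the standard virtual neighborhood for triple covers of a
rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$; see
\cite[\S2.1]{Y} for its comparison with the symplectic chart. Its rational
invariant is $1/27$ \cite{AM}.

\begin{prop}
The integer count of automorphism-free solutions of $D$ is
$\deg\Psi_\delta(D)=-6$.
\end{prop}

\pf We first compute the three values of $\hat\delta$ that are needed. Each
$\hat\delta(\Gamma,V,W)$ is a homogeneous polynomial of degree
$\dim_\C W-\dim_\C V$ in the weights. Suppose that $K=\Z/p$ acts on a line $V$
of weight $x$ by a faithful character $\chi$, and that
$W=\bigoplus\chi^{j_i}$ has weights $y_i$, with $0\le j_i<p$. The monomials
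$v^{j_i}$ span a generating space, and $Z_1(Q)=V\times\{0\}$. Hence
\begin{equation}\label{eq_line}
t^K_1(V,W)=\prod_i(y_i-j_ix).
\end{equation}

\emph{(i) $\Gamma=\Z/2$ and $\dim V=\dim W$.} Here $\hat\delta$ is a constant.
By stability it equals $\hat\delta(\Z/2,0,0)=-1$.

\emph{(ii) $\Gamma=\Z/3$, $V=\chi\oplus\chi^2$ and $W=2\chi\oplus2\chi^2$.} Let
the weights be $x_1,x_2$ on $V$ and $y_1,y_2,z_1,z_2$ on $W$. Write
$\Pi=(y_1-x_1)(y_2-x_1)$. We claim that
$$
\hat\delta=-2\Pi-2(z_1-x_2)(z_2-x_2)-(y_1+y_2-x_1)(z_1+z_2-x_2).
$$
On the hyperplane $z_2=x_2$, stability and \eqref{eq_line} give
$$
\hat\delta=\frac{\Pi\,(z_1-2x_1)-y_1y_2z_1}{x_1}
=-2\Pi-(y_1+y_2-x_1)z_1,
$$
as claimed. By symmetry, the claim also holds on $z_1=x_2$, on $y_1=x_1$ and on
$y_2=x_1$. A quadratic polynomial is determined by its restrictions to four
distinct hyperplanes.

\emph{(iii) $\Gamma=S_3$, $V=\mathrm{sgn}\oplus\mathrm{std}$ and
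$W=2\,\mathrm{std}$.} Let the weights be $x,x'$ on $V$ and $y_1,y_2$ on $W$. On
the hyperplane $y_2=x'$ we may pass to the type
$(S_3,\mathrm{sgn},\mathrm{std})$. There $g_\delta$ vanishes for $K=\Z/3$ and
for $K=S_3$, since no point is free. As $\mu(1,S_3)=3$ and
$\mu(\Z/2,S_3)=-1$, we get
$$
\hat\delta=3\,\frac{y_1^2}{x}-3\,\frac{y_1(y_1-x)}{x}=3y_1 .
$$
The same applies on $y_1=x'$. Since $\hat\delta$ is linear, it equals
$3(y_1+y_2-x')$.

Now let the circle act on $\PP^1$, and set the equivariant parameter to $1$.
Write $(t,a)$ for the weights of $T\PP^1$ and $\mathcal O(-1)$ at a fixed
point. We choose $(t,a)=(1,0)$ at $0$ and $(t,a)=(-1,1)$ at $\infty$. The fixed
stable maps are isolated (cf.\ \cite{Ko}). Those with automorphisms are the
following.
\begin{itemize}
\item[A.] The map $z\mapsto z^3$, with $\Gamma=\Z/3$. The tangent weights are
$\pm\frac23,\pm1$. The weights of $E$ are $\frac13,\frac23$, each twice. The
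group acts on the weight $j/3$ by $\chi^j$.
\item[B.] A double cover and a line meeting over $0$ or over $\infty$, with
$\Gamma=\Z/2$. The invariant tangent weights are $\pm1$. The invariant part of
$E$ comes from the node and has weights $a,a$.
\item[C.] Three lines attached to a component contracted to $0$ or to $\infty$,
with $\Gamma=S_3$. Moving the image point and smoothing the nodes give the
tangent space $1\oplus\mathrm{sgn}\oplus\mathrm{std}$, all of weight $t$. The
fiber of $E$ is $2\,\mathrm{std}$, of weight $a$.
\end{itemize}
In \eqref{eq_main} with $c=\delta$ and $\alpha=1$, the terms with $H=1$ add up
to $1/27$. The other terms are listed below. The factor is the number of
subgroups $H$ of the given kind divided by $|\Gamma|$. For B and C, the last
column is the sum over $0$ and $\infty$.
$$
\begin{array}{c|c|c|c|c|c}
 & H&\text{factor}&e(E^H)/e((TU)^H)&\hat\delta&\text{total}\\ \hline
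\mathrm A&\Z/3&1/3&-1&-26/9&26/27\\
\mathrm B&\Z/2&1/2&-a^2&-1&1/2\\
\mathrm C&\Z/2&3/6&a^2&-1&-1/2\\
\mathrm C&\Z/3&1/6&1&-4(a-t)^2-(2a-t)^2&-5\\
\mathrm C&S_3&1/6&1/t&3(2a-t)&-2
\end{array}
$$
The sum is $\frac1{27}+\frac{26}{27}+\frac12-\frac12-5-2=-6$.\epf

The degree three Gopakumar--Vafa number of a $(-1,-1)$-curve is $0$. Thus the
count of automorphism-free curves differs from the Gopakumar--Vafa invariant
already in this local model. See \cite[\S1.4.1]{BX1} for the question of how
the two are related.

\end{document}
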